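\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\def\a{\alpha}\def\b{\beta}\def\c{\gamma}\def\e{\varepsilon}
\def\l{\lambda}\def\s{\sigma}\def\o{\omega}\def\w{\varpi}
\def\ta{\tilde\alpha}
\def\bC{\mathbb C}\def\bP{\mathbb P}\def\bZ{\mathbb Z}
\def\cA{\mathcal A}\def\cS{\mathcal S}\def\cO{\mathcal O}
\def\cN{\mathcal N}\def\cI{\mathcal I}
\def\fg{\mathfrak g}\def\fp{\mathfrak p}\def\fh{\mathfrak h}
\def\fk{\mathfrak k}\def\fn{\mathfrak n}\def\fm{\mathfrak m}
\def\fgl{\mathfrak{gl}}\def\fsl{\mathfrak{sl}}
\def\Seg{\mathit{Seg}}\def\gr{\operatorname{gr}}
\def\Ad{\operatorname{Ad}}\def\tspan{\operatorname{span}}
\def\ot{\otimes}\def\op{\oplus}

\begin{document}
\title[The order of rigidity of a homogeneous variety]{The order of
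Fubini-Griffiths-Harris rigidity of a homogeneous variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of projective rigidity of every homogeneously
embedded rational homogeneous variety. It equals the length $\ell$ of the
osculating filtration, except on an explicit list of varieties, where it is
$\ell+1$, $\ell+2$ or $\ell+3$.

The linearized problem is solved by restricting to minimal rational curves.
The nonlinear problem is reduced to it by a study of the stabilizer of a jet.
Explicit examples show that each order is the least possible.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{History and statement of the problem}

Let $V$ be an irreducible module for a complex semi-simple group $G$, and let
$X=G/P\subset\bP V$ be the orbit of the highest weight line $o$. We always
assume $X\ne\bP V$. The rigidity problem asks for the least order of a system
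of differential equations that singles out $X$ among the submanifolds of
$\bP V$.

\begin{definition}
A connected complex submanifold $Y\subset\bP V$ with $\dim Y=\dim X$
\emph{agrees with $X$ to order $k$} if, for every $y$ in a nonempty open subset
of $Y$, some element of $GL(V)$ carries the $k$-jet of $X$ at $o$ to the $k$-jet
of $Y$ at $y$. The variety $X$ is \emph{rigid at order $k$} if every such $Y$
lies in $gX$ for some $g\in GL(V)$. The least such $k$ is the \emph{order of
rigidity} $r(X)$.
\end{definition}

\noindent The Fubini forms in a frame are the Taylor coefficients of the
submanifold written as a graph. So this is the notion studied in
\cite{LR1,LR2}. Let $\ell=\ell(X)$ be the length of the osculating filtration,
the least $j$ for which the $j$-th osculating space of $X$ is all of $V$.

Monge treated plane conics, and Fubini \cite{Fub} proved that quadrics of
dimension at least two are rigid at order three. Answering a question of
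Griffiths and Harris \cite{GH}, Landsberg \cite{L1,L2} proved rigidity at order
two for $\Seg(\bP^n\times\bP^p)$ with $n,p\ge2$, and for the minimally embedded
irreducible compact Hermitian symmetric spaces (CHSS) of rank two other than
quadrics. Hwang and Yamaguchi \cite{HY} proved rigidity at order $\ell$ for all
CHSS without a projective space or quadric as a factor, and for Segre varieties
without a factor $\bP^1$.

Beyond CHSS, Robles \cite{Ro} and Landsberg and Robles \cite{LR1} showed that
the adjoint varieties other than the conic are rigid at order three. The paper
\cite{LR1} also gives the orders $d+1$ for $v_d(\bP^n)$ and $2d+1$ for
$v_d(Q^n)$ when $n\ge2$, the order $p+1$ for a Segre product of $p$ factors
including a $\bP^1$, and the order five for $E_8/P_1$. The best general bound
we know of is in the sequel \cite{LR2}. If no factor of $X$ is an $A_n/P_I$
with $1$ or $n$ in $I$, then $X$ is rigid at order $\mathsf q+1$, and at order
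$\mathsf q$ if moreover no factor is a quadric. Here $\mathsf q$ is the length
of the grading of $V$ defined by $P$. It equals $\ell$ for CHSS and is in
general much larger. Doubrov, Machida and Morimoto \cite{DMM} developed the
cohomological method of these papers into a general theory. Their hypothesis is
that $Y$ already carries a filtration with the same symbol as $X$.

\subsection{Results}
We write $(\fg,\l)$ for the variety with Lie algebra $\fg$ and highest weight
$\l$. The fundamental weights are $\w_i$.

\begin{theorem}\label{main}
The order of rigidity of $X=G/P\subsetneq\bP V$ is $r(X)=\ell(X)$, with the
following exceptions.
\begin{enumerate}
\item[(a)] Let $d\ge2$. If $X=v_d(\bP^1)$, or $X=\Seg(v_d(\bP^1)\times X')$
with $\ell(X')\le2$, then $r(X)=d+3$.
\item[(b)] We have $r(X)=\ell(X)+1$ for
\begin{enumerate}
\item[(i)] the Veronese varieties $v_d(\bP^n)$, $d,n\ge2$;
\item[(ii)] the quadrics $Q^n$, $n\ge3$, and $\Seg(\bP^1\times\bP^n)$, $n\ge1$;
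\item[(iii)] the adjoint varieties of $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$,
$E_7$, $E_8$, $F_4$, $G_2$, and the variety $(F_4,\w_4)$;
\item[(iv)] $(A_n,a\w_1+\w_n)$ for $n\ge2$, $a\ge1$, and $(C_n,a\w_1+\w_2)$ for
$n\ge3$, $a\ge0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent The list is understood up to projective equivalence. Theorem
\ref{main} is proved in \S\ref{endsect}. The number $\ell$ is known explicitly
(\S\ref{lengthsect}). Here are some examples, with $\rho=\sum\w_i$.

\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
$X$ & bound in \cite{LR1,LR2} & $r(X)$\\ \hline
$v_d(Q^n)$, $d\ge2$, $n\ge3$ & $2d+1$ & $2d$\\
$\Seg(\bP^1\times\bP^{a_2}\times\dots\times\bP^{a_p})$, $p\ge3$ & $p+1$ & $p$\\
$(E_8,\w_1)$ & $5$ & $4$\\
$(E_8,\w_4)$ & $60$ & $14$\\
$(C_n,\rho)$, $n\ge2$ & $n(n+1)(4n-1)/6$ & $n(n+1)/2$\\
$(A_n,\rho)$, $n\ge3$ & not covered & $\lfloor (n+1)^2/4\rfloor$
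\end{tabular}
\end{center}

Most of the upper bounds come from one statement. Write $\l=\sum\l_i\w_i$ and
$m=\max\l_i$.

\begin{theorem}\label{upper}
Suppose that $k\ge\max(\ell,m+2)$, and that $k\ge d+3$ for each factor
$v_d(\bP^1)$ of $X$ with $d\ge2$. If $X=(C_n,a\w_1+\w_2)$ with $n\ge3$, suppose
also that $k>\ell$. Then $X$ is rigid at order $k$.
\end{theorem}

\noindent Theorem \ref{upper} is proved in \S\ref{contrsect}.

\smallskip
\noindent{\it Remark.} We assume that all Fubini forms of order at most $k$
agree. The theorems of \cite{HY} use only the fundamental forms, and
\cite{LR2} also has a version for graded Fubini forms. We make no claim about
those variants.

\subsection{Reduction to rational curves}
An infinitesimal deformation of $X$ that preserves agreement to order $k$ is a
local section of the normal bundle $N$ whose $k$-jets are jets of global
sections. On a minimal rational curve of degree $d$, the summands of $N$ have
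degree at most $d+2$. This forces such a section to extend along the curve, and
then over $X$. Essentially order $m+2$ suffices for this, however large $V$ is.

To pass to $Y$ itself we contract $Y$ to $X$ by the grading element. This is
possible once $Y$ has the symbol of $X$. We obtain the symbol by showing that
the stabilizer of the $(k-1)$-jet of $X$ preserves the filtration of the
tangent space.

The use of Kostant's theorem and the degree-by-degree normalization come from
\cite{Se,HY,LR1,DMM}. Weighted osculating spaces are used in \cite{DMM}, and
for contact manifolds in \cite{FH}. Arguing from splitting types on minimal
rational curves is an idea of Hwang and Mok \cite{HM}.

\subsection{Overview}
In \S\ref{jetsect} we set up frames and recall the value of $\ell$. The normal
bundle is restricted to curves in \S\ref{curvesect}, and the linearized problem
is solved in \S\ref{linsect}. We study the stabilizer of a jet in
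\S\ref{stabsect} and carry out the contraction in \S\ref{contrsect}. The lower
bounds are in \S\ref{exsect}.

\subsection{Notational conventions}\label{convsect}
We work over $\bC$, number roots as in Bourbaki, and regard $B_2$ as $C_2$. Let
$v$ span $o$, let $I=\{i:\l_i>0\}$, and let $L=\cO_X(1)$. Enlarging $G$ if
necessary, we assume that $\fg$ is the Lie algebra of all vector fields on $X$.
By \cite{De}, this means that $I$ meets each simple factor, and that no factor
is $C_n/P_1$, $B_n/P_n$ or $G_2/P_1$. The words \emph{long} and \emph{short}
refer to the simple factor containing a root. In a simply laced factor all
roots are long.

Let $Z$ be the grading element, so that $\fg=\bigoplus\fg_j$ and
$\fp=\fg_{\ge0}$. The \emph{degree} of a weight $\nu$ is $|\nu|=\nu(Z)$. We
shift the grading of $V$ so that $V_0=\bC v$. For a root $\a$, let
$e_\a,f_\a,[e_\a,f_\a]$ be a standard triple, with $f_\a$ of weight $-\a$. Put
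$f_i=f_{\a_i}$ and $e_i=e_{\a_i}$. Let $\Phi$ be the set of roots of positive
degree. The $f_\a$, $\a\in\Phi$, form a basis of
$T=T_oX=\fg/\fp\simeq\fg_-$. The Levi factor of $P$ is $G_0$, and $\fn_-$ is
the span of all negative root vectors. We write $u\sim u'$ if $u$ is a nonzero
multiple of $u'$.

\section{Jets and frames}\label{jetsect}
\subsection{Normal fields}
Choose a $G_0$-stable complement $V_N$ to $\bC v\op\fg_-v$ in $V$. The map
$$(x,u)\mapsto[\exp(x)(v+u)],\qquad x\in\fg_-,\ u\in V_N,$$
gives coordinates along the big cell $X^\circ=\exp(\fg_-)\,o$, in which
$X=\{u=0\}$. It identifies $\cN=H^0(X^\circ,N)$ with the polynomial maps
$\fg_-\to V_N$. This is a rational module for the opposite parabolic subgroup,
so it is graded by $Z$.

Each $A\in\fgl(V)$ is a vector field on $\bP V$. Let $\s_A$ be its normal
component along $X$, and let $\cA=\{\s_A\}\subset\cN$. The Borel-Weil theorem
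and the vanishing of $H^1(X,\cO)$ and $H^1(X,TX)$ \cite{Bo} give
$\cA=H^0(X,N)$. By Schur's lemma, $\cA$ has no trivial summand.

We write $\s=O(k)$ if $\s$ vanishes to order at least $k$ at $o$. Fix $k\ge2$
and put
$$\fh=\{A\in\fgl(V): Av\in\bC v,\ \s_A=O(k)\}.$$
This is the Lie algebra of the stabilizer of the $(k-1)$-jet of $X$ at $o$. It
contains $\fp$, and $\{A:\s_A=O(k)\}=\fg_-\op\fh$. An element $A\in\fh$ induces
an endomorphism $\bar A$ of $T$.

\subsection{Adapted frames}
Let $Y$ agree with $X$ to order $k$. The orbit $E^k$ of the $k$-jet of $X$ is a
locally closed submanifold of the jet space. After shrinking $Y$, we may
therefore choose a holomorphic map $g:Y\to GL(V)$ such that $g(y)$ carries the
$k$-jet of $X$ at $o$ to that of $Y$ at $y$. Let $\o=g^{-1}dg$.

\begin{lemma}\label{frames}
We have $\o=\o_-+\o_\fh$, where $\o_-$ is a $\fg_-$-valued coframe and $\o_\fh$
is $\fh$-valued. If $g(y)^{-1}Y$ is the graph of $s=O(k+1)$ and $\xi\in T_yY$,
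then
$$\s_{\o_\fh(\xi)}=\partial_{\o_-(\xi)}s+O(k+1).$$
\end{lemma}

\begin{proof}
We may assume $g(y)=1$. Take a curve $y(t)$ tangent to $\xi$, with first
coordinate $x(t)$, and put $A=\o(\xi)$. Up to terms of order $t^2$, the variety
$g(y(t))X$ is the graph of $t\s_A$. Hence each partial derivative of
$s-t\s_A$ of order at most $k$, evaluated at $x(t)$, is of order $t^2$.
Differentiating at $t=0$ gives $\s_A=\partial_{x'(0)}s+O(k+1)$. In particular
$A\in\fg_-\op\fh$. Its first component is $x'(0)$, because $g(y(t))o=y(t)$.
\end{proof}

\subsection{The osculating length}\label{lengthsect}
The $j$-th osculating space is $V^{(j)}=U_{\le j}(\fg_-)v$. The $j$-th
fundamental form $F_j:S^jT\to V^{(j)}/V^{(j-1)}$ is induced by the action of
$U(\fg_-)$ on $v$ \cite{LM}. Both depend only on the $j$-jet. So $\fh$
preserves $V^{(j)}$ and $\ker F_j$ for $j\le k-1$.

Thus $\ell$ is the degree of the PBW filtration of $V$. It is additive over
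Segre products, and $\ell=\sum\l_i\ell_i$ with $\ell_i=\ell(\fg,\w_i)$
\cite{CF}. The $\ell_i$ are tabulated in \cite[Theorem 1]{BBDF}. We use the
following facts from that table. For simple $\fg$, let $\ta$ be the highest
root and $h_i=\langle\w_i,\ta^\vee\rangle$.
\begin{enumerate}
\item[(L1)] $\ell_i=1$ exactly for the end nodes of $A_n$ and the first node of
$C_n$.
\item[(L2)] $\ell_i=2$ exactly when $(\fg,\w_i)$ is a quadric $Q^n$ with
$n\ge3$, a Grassmannian $G(2,n)$ with $n\ge5$, the spinor variety $D_5/P_5$,
the Cayley plane, $(C_n,\w_2)$, or one of the varieties in Theorem
\ref{main}(b)(iii).
\item[(L3)] $\ell_i\ge h_i$, with equality exactly when $(\ta,\a_i)\ne0$.
\item[(L4)] For $C_n$ we have $\ell_i-h_i=i-1$. For $F_4$ these differences are
$0,3,2,1$. For $B_n$ they are $1$ and $0$ for $i=1,2$, at least $2$ for
$2<i<n$, and $\lceil n/2\rceil-1$ for $i=n$.
\end{enumerate}

\section{The normal bundle along minimal curves}\label{curvesect}

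Fix $i\in I$ and put $d=\l_i$. The closure $C=C_i$ of $\exp(\bC f_i)\,o$ is a
rational normal curve of degree $d$ in $\bP W$, where
$W=W_i=\tspan\{v,f_iv,\dots,f_i^dv\}$. Its normal bundle there is
$N_{C/\bP W}\simeq\cO(d+2)^{d-1}$.

\begin{lemma}\label{split}
The bundle $N_{C/X}$ is a sum of copies of $\cO$ and $\cO(1)$. It is a
subbundle of $N_{\bP W/\bP V}|_C$, and the quotient $Q$ is a sum of copies of
$\cO(d)$ and $\cO(d+1)$. There is an exact sequence
\begin{equation}\label{seq}
0\to N_{C/\bP W}\to N|_C\to Q\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $L_i$ be the line bundle of weight $\w_i$. Then $L'=L\ot L_i^{1-d}$ is very
ample and embeds $C$ as a line. Since $N_{C/X}$ is globally generated, the
first claim follows. Let $N'$ be the normal bundle of $X$ in this embedding,
and consider
$$0\to (N'^*\ot L')|_C\to H^0(X,\cI_C\ot L')\ot\cO_C\to N_{C/X}^*(1)\to0 .$$
The ideal of $X$ is generated by quadrics (see \cite{Ra}), so
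$N'^*\ot L'^2$ is globally generated. The first term therefore has no $H^1$,
and $H^0(X,\cI_C\ot L')$ maps onto $H^0(N^*_{C/X}(1))$.

Now multiply by sections of $L_i^{d-1}$. They restrict onto
$H^0(C,\cO(d-1))$, and $N^*_{C/X}(1)$ is globally generated. So
$(V/W)^*=H^0(X,\cI_C\ot L)$ maps onto $H^0(N^*_{C/X}(d))$. Hence the bundle map
$(V/W)^*\ot\cO_C\to N^*_{C/X}(d)$ is onto, and its kernel $K$ has $H^1(K)=0$.
As a subbundle of a trivial bundle, $K$ is then a sum of copies of $\cO$ and
$\cO(-1)$. Dualizing gives the second claim, with $Q=K^*(d)$. Finally
$N|_C=N_{C/\bP V}/N_{C/X}$, which gives \eqref{seq}.
\end{proof}

\begin{lemma}\label{curvestab}
Let $k\ge d+2$ and $A\in\fh$.
\begin{enumerate}
\item[(a)] If all nodes adjacent to $i$ belong to $I$, then
$\bar Af_i\in\bC f_i$.
\item[(b)] If $\bar Af_i\in\fg_{-1}$, then $(A-B)W\subset W$ for some
$B\in\fg_0$.
\end{enumerate}
\end{lemma}

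\begin{proof}
The image of $\s_A|_C$ in $Q$ vanishes to order $d+2$ at $o$, so it is zero.
Thus the component of $A$ normal to $\bP W$ is, along $C$, a section $\tau_A$
of $N_{C/X}$. It vanishes at $o$, and its derivative there is $\bar Af_i$
modulo $f_i$.

The homogeneous bundle $N_{C/X}$ is the direct sum of the bundles associated
with the $\a_i$-strings that meet $\Phi\setminus\{\a_i\}$. A string contained
in $\Phi$ spans an $\fsl_2$-module. It gives a trivial bundle, in which
$\tau_A$ has zero component. Every other string begins with a positive root
$\c$ of $\fg_0$. So, modulo $f_i$, the vector $\bar Af_i$ is a combination of
the $f_{\c+j\a_i}$ with such $\c$ and $j\ge1$. In case (a) there are no such
roots.

In case (b) only $j=1$ occurs, so $\bar Af_i=[B,f_i]$ for some $B\in\fg_0$.
Then $\tau_{A-B}$ vanishes to order two at $o$, hence identically. So $A-B$
maps the cone over $C$, and therefore its span $W$, into $W$.
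\end{proof}

\section{Infinitesimal rigidity}\label{linsect}

Let $\cS^k\subset\cN$ consist of the sections whose $k$-jet at each point of
$X^\circ$ is the $k$-jet of some element of $\cA$. It contains $\cA$ and is
stable under the opposite parabolic subgroup.

\begin{proposition}\label{linear}
We have $\cS^k=\cA$ in each of the following cases.
\begin{enumerate}
\item[(a)] $k\ge m+2$, and $k\ge d+3$ for each factor $v_d(\bP^1)$ with
$d\ge2$.
\item[(b)] $X=v_a(\bP^n)$ or $\Seg(v_a(\bP^n)\times\bP^p)$, with $a,n\ge2$, and
$k=a+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\cS^k\ne\cA$. Since $\fn_-$ acts locally nilpotently, there is a
weight vector $\s\in\cS^k\setminus\cA$ with $\fn_-\s\subset\cA$. Let $\nu$ be
its weight. The map $\xi\mapsto\xi\s$ is a cocycle on $\fn_-$ with values in
$\cA$.

We recall Kostant's theorem \cite{Ko} in degree one. For an irreducible module
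of lowest weight $-\mu$, the group $H^1(\fn_-,\cdot)$ has a basis indexed by
the simple roots. The $j$-th cocycle sends $f_j$ to an extremal vector of
weight $-s_j\mu$ and kills the other root vectors. After subtracting an element
of $\cA$ from $\s$, we may thus assume the following. Each nonzero $f_j\s$ is
an extremal vector of weight $-s_j\mu$ in a summand of $\cA$ of lowest weight
$-\mu$. In that case
\begin{equation}\label{nu}
\nu=-\mu+(\mu_j+1)\a_j,\qquad \mu_j=\langle\mu,\a_j^\vee\rangle .
\end{equation}

We also use an elementary remark. The curve $C_i$ meets $X^\circ$ in an affine
line. Write $N|_{C_i}$ as a sum of line bundles, and consider the component of
$\s$ in a summand $\cO(b)$ with $b<k$. At each point of the line it has the
$k$-jet of a polynomial of degree at most $b$. So its derivative of order $b+1$
vanishes, and \emph{this component is regular on all of $C_i$}.

\smallskip
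(a) We first show that $\s|_{C_i}$ has a pole for some $i\in I$. The complement
of $X^\circ$ is the union of the divisors $D_i=\overline{\exp(\fn_-)s_io}$,
$i\in I$, and $s_io$ is the point at infinity of $C_i$. For $n\in\exp(\fn_-)$
we have $n^{-1}\s-\s\in\cA$. So if $\s|_{C_i}$ is regular, then so is the
pull-back of $\s$ under $\exp(\fn_-)\times C_i\to X$. The image of this map
contains a dense open subset of $D_i$, so $\s$ has no pole along $D_i$. If this
held for all $i$, then $\s$ would lie in $H^0(X,N)=\cA$.

Fix $i$ such that $\s$ has a pole on $C=C_i$, and put $d=\l_i$. The sequence
\eqref{seq} splits, since the relevant $\mathrm{Ext}^1$ is zero. We choose the
splitting invariant under the reductive group generated by the maximal torus
and the root groups of $\pm\a_i$. By the remark, the pole occurs in the
component $\tau$ of $\s|_C$ in $N_{C/\bP W}$, and $d\ge2$, $k=d+2$. By
hypothesis, $i$ is then not an isolated node of the Dynkin diagram.

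All weights of sections of $N_{C/\bP W}$ lie in $\bZ\a_i$, so $\nu\in\bZ\a_i$.
The $f_i$-invariant sections of this bundle over $C\cap X^\circ$ are spanned by
the normal fields of $f_i^2,\dots,f_i^d$, and are regular. Therefore
$f_i\tau\ne0$, and so $f_i\s\ne0$. Now \eqref{nu} gives $\mu\in\bZ\a_i$. Since
$\mu$ is dominant and $i$ is not isolated, $\mu=0$. But $\cA$ has no trivial
summand.

\smallskip
(b) Here $\fg_-=\fg_{-1}$, so a section of degree $e$ is a polynomial of degree
at most $\ell+e$. If $\ell+e\le k$, it is determined by its $k$-jet at $o$. As
$\s\notin\cA$, we get $|\nu|\ge k-\ell+1\ge1$. The $\fn_-$-invariant sections
are constant and have negative degree. So $f_j\s\ne0$ for some $j$, and $j\in I$
by \eqref{nu}.

We claim that $\s|_{C_j}$ has a pole. The section $f_j\s$ is killed by $e_j$.
It is nonzero on $C_j$, because $f_j^{\mu_j+1}\s$ is a nonzero constant. But
$\ker e_j\cap\operatorname{im}f_j=0$ in the finite-dimensional $\fsl_2$-module
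$H^0(C_j,N)$. This proves the claim. If $j$ were the node of $\bP^p$, the claim
would contradict the remark, since $\l_j=1$ and $k\ge3$. So $j$ is the node of
$\bP^n$.

The highest weights of $\fgl(S^a\bC^{n+1})$ are the $t(\w_1+\w_n)$,
$0\le t\le a$. Thus $\mu=t(\w_1+\w_n)+\mu'$, with $\mu'$ a dominant weight in
the root lattice of $\fsl_{p+1}$. By \eqref{nu}, $|\nu|=1-|\mu'|$. So $\mu'=0$
and $|\nu|=1$. This is impossible for $X=v_a(\bP^n)$, where $k-\ell+1=2$.

For the product, let $X'=v_a(\bP^n)$ be the first factor through $o$. Since
$\mu'=0$, we have $f_j\s=\s_{A\ot1}$ for some $A\in\fgl(S^a\bC^{n+1})$. The
normal bundle $N'$ of $X'$ in its span is an $SL_{n+1}$-equivariant direct
summand of $N|_{X'}$. The component $\s'$ of $\s|_{X'}$ in $N'$ lies in
$\cS^k(X')$. It is therefore regular, by the case just proved. But $f_j\s'$ is
the extremal vector $\s_A$ of $\cA(X')$. The argument of the claim then shows
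that $\s'$ has a pole on $C_j$, a contradiction.
\end{proof}

\section{The stabilizer of a jet}\label{stabsect}

In this section $k\ge\max(\ell,m+2)$. Let $\fk=\{\bar A:A\in\fh\}\subset\fgl(T)$.
It is stable under $P$, so it is spanned by weight vectors. An element of
weight $\nu$ sends $f_\a$ to a multiple of $f_{\a-\nu}$. One case needs separate
treatment:
\begin{equation}\label{E}
X=(C_n,a\w_1+\w_2),\qquad n\ge2,\quad a\ge1,\quad k=\ell=a+2 .
\end{equation}

\begin{proposition}\label{filt}
Except possibly in case \eqref{E}, $\fk$ has no nonzero element of negative
degree. That is, $\fk$ preserves the subspaces
$\fg_{-1}\op\dots\op\fg_{-j}$ of $T$.
\end{proposition}

\subsection{Long roots}
Call a long root $\b\in\Phi$ \emph{good} if
$\langle\l,\b^\vee\rangle\le k-2$. Call a weight \emph{inadmissible} if it is
neither zero nor a root of $\fp$. Weights of negative degree are inadmissible.

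\begin{lemma}\label{long}
If $\b$ is good, then $\fk f_\b\subset\fp f_\b$. In particular, elements of
$\fk$ of inadmissible weight kill $f_\b$.
\end{lemma}

\begin{proof}
Put $d=\langle\l,\b^\vee\rangle$. Suppose that a weight vector of $\fk$ sends
$f_\b$ to $f_\c$, where $\c\in\Phi$ and $\c\neq\b$. The monomial $f_\b^{d+1}$
lies in $\ker F_{d+1}$, which is $\fk$-stable. Hence
$u:=f_\c f_\b^dv\in V^{(d)}$. Since $\b$ is long, every root other than
$\pm\b$ pairs with $\b^\vee$ to give $1$, $0$ or $-1$. We compare $u$ with the
products of at most $d$ root vectors applied to $v$. Note that a representative
of $s_\b$ carries $u$ to a nonzero multiple of $f_{s_\b\c}v$.

Suppose $\langle\c,\b^\vee\rangle=1$. No sum of at most $d$ roots pairs with
$\b^\vee$ to give $2d+1$, so $u=0$. Then $s_\b\c=\c-\b$ is not in $\Phi$. So
$\b-\c$ is a root of $\fp$, as required.

Suppose $\langle\c,\b^\vee\rangle=0$. The only sum with pairing $2d$ is $d\b$,
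which is not $d\b+\c$. So $u=0$, contradicting $f_\c v\ne0$.

Suppose $\langle\c,\b^\vee\rangle=-1$. The only product of the right weight is
$f_{\b+\c}f_\b^{d-1}v$. Applying $s_\b$, we find that $f_{\b+\c}v$ is a
multiple of $f_\c f_\b v$. So $f_\b f_\c v$ and $f_\c f_\b v$ are linearly
dependent. Put $d'=\langle\l,\c^\vee\rangle>0$ and
$b=-\langle\b,\c^\vee\rangle>0$. Since $\b-\c$ is not a root, the Gram matrix of
these two vectors for the contravariant form is
$$\begin{pmatrix}(d+1)d'&dd'\\ dd'&(d'+b)d\end{pmatrix}.$$
It is nonsingular, a contradiction.
\end{proof}

\begin{lemma}\label{good}
Consider a simple factor of $\fg$, with highest root $\ta$. Its long roots in
$\Phi$ of degree less than $|\ta|$ are good. If one of its long roots in $\Phi$
is not good, then $|\ta|$ is the largest degree occurring in $\fg$, and
moreover:
\begin{enumerate}
\item[(B)] if the factor is $B_n$ and $n\in I$, then $2\in I$;
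\item[(C)] if the factor is $C_n$, then we are in case \eqref{E};
\item[(F)] if the factor is $F_4$, then $\ta$ is its only root of degree
$|\ta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\l'$ and $\ell'$ be the highest weight and osculating length of the
factor, and let $h=\langle\l',\ta^\vee\rangle$. Let $\b\in\Phi$ be long, with
$|\b|<|\ta|$. If $\ell'>h$, then
$\langle\l,\b^\vee\rangle\le h-1\le\ell'-2\le k-2$. If $\ell'=h$, then by (L3)
the nodes of $I$ in this factor are not orthogonal to $\ta$. They are long,
since $C_n/P_1$ is excluded, and $|\ta|\le2$. So $|\b|=1$, and
$\langle\l,\b^\vee\rangle=\l_i\le k-2$ for some $i$.

If a long root is not good, then $h\ge k-1\ge\ell-1$ and $h\ge2$. So the other
factors together have osculating length at most one. They form a point or a
projective space, and the claim on $|\ta|$ follows. Also $\ell'-h\le1$, and we
apply (L4) and the conventions of \S\ref{convsect}. In (B) we get
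$\l'=a\w_2+\w_n$ with $a\ge1$. In (C) we get $\l'=a\w_1+\w_2$ with $a\ge1$, and
$k\le h+1=\ell'$. In (F) we get $\l'=a\w_1$ or $a\w_1+\w_4$ with $a\ge1$, so
$1\in I$.
\end{proof}

\subsection{Short roots}
We control a short root through a long root lying above it.

\begin{lemma}\label{rule}
Let $\a\in\Phi$ and $\c$ be short roots of a factor of type $B$, $C$ or $F$.
Assume that $|\c|\ge0$ and that $\b=\a+\c$ is a good long root. If $B\in\fk$
has inadmissible weight and $Bf_\a\sim f_{\a'}$ with $\a'\in\Phi$, then
\begin{enumerate}
\item[(i)] $(\a',\b)>0$ and $|\a'|\le|\b|$;
\item[(ii)] if $\a'\ne\b$, then $\a'-\c\notin\Phi$;
\item[(iii)] if $\a'=\b$, then $|\a|\le|\c|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $T$ we have $\exp(te_\c)f_\b=f_\b+c_1tf_\a+c_2t^2f_{\a-\c}$ with $c_1\ne0$.
The last term is zero unless $\a-\c\in\Phi$, and then $\a-\c$ is a good long
root. So $B$ kills the first and last terms. Applying Lemma \ref{long} to
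$\Ad(\exp(-te_\c))B$ gives $\exp(-te_\c)f_{\a'}\in\fp f_\b$ for all $t$. Thus
$f_{\a'}$, $e_\c f_{\a'}$ and $e_\c^2f_{\a'}$ lie in $\fp f_\b$.

The roots occurring in $\fp f_\b$ pair positively with $\b$ and have degree at
most $|\b|$. This gives (i). If $\a'\ne\b$, then $\a'-\c$ is orthogonal to $\b$,
which gives (ii). If $\a'=\b$, then the root $\a'-2\c=\a-\c$ is orthogonal to
$\b$. So it is not in $\Phi$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{filt}]
Let $A\in\fk$ be a weight vector of negative degree, and suppose
$Af_\a\sim f_{\a'}$ with $\a,\a'\in\Phi$. Then $|\a'|>|\a|$. By Lemmas
\ref{long} and \ref{good}, $\a$ is short. We distinguish cases by the factor
containing $\a$. In types $B$, $C$, $F$ we write $z_j=|\e_j|$, and (i)--(iii)
refer to Lemma \ref{rule}.

\smallskip
\emph{Type $B_n$, $n\ge3$.} Here $\a=\e_a$. If $n\notin I$, take $\c=\e_n$. It
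has degree zero, so $|\b|=|\a|$. Then $\b$ is good by Lemma \ref{good}, and (i)
is violated.

Let $n\in I$, and put $J=\{c:z_c=1\}$. All the roots $\e_j+\e_c$ with $c\in J$,
$j\ne c$, are good, by Lemma \ref{good}(B). Lemma \ref{curvestab}(a) excludes
$J=\{a\}$, so we may choose $b\in J\setminus\{a\}$. Apply (i) with $\c=\e_b$.
Then $|\a'|=z_a+1$, and either $\a'=\e_a+\e_c$ with $c\in J$, or
$\a'=\e_b+\e_j$ with $j\neq a$ and $z_j=z_a$. The second option violates (ii).
In the first, (iii) with $\c=\e_c$ gives $a\in J$. This reasoning also shows
that $Af_{\e_j}=0$ for all $j\notin J$.

There is some $j\notin J$, since $B_n/P_n$ is excluded. The element
$B=[e_{\e_j-\e_a},A]$ has the inadmissible weight $\e_j-\e_a-\e_c$, and
$Bf_{\e_j}\sim f_{\e_a+\e_c}$. This violates (ii) for the root $\e_j$ and
$\c=\e_c$.

\smallskip
\emph{Type $C_n$, $n\ge2$.} All long roots of the factor in $\Phi$ are good.
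Write $\a=\e_a+\eta$, with $\eta=\pm\e_b$ and $b>a$. Take $\c=\e_a-\eta$, so
that $\b=2\e_a$. By (i), $\a'=\e_a+\eta'$ with $\eta'\in\{\pm\e_j\}$ and
$|\eta'|>|\eta|$. If $\eta'\ne\e_a$, then $B=[e_\a,A]$ has the inadmissible
weight $\e_a+2\eta-\eta'$, and $Bf_\a\sim f_{\eta'-\eta}$. This violates (i).
So $\a'=2\e_a$, and $|\eta|\le0$ by (iii). We have shown:
\begin{quote}
$(*)$ a weight vector of $\fk$ of negative degree sends each short root vector
of this factor to zero or to a long root vector.
\end{quote}
Since $C_n/P_1$ is excluded, there is $c\ne a$ with $z_c>0$. The weight of $A$
is $\eta-\e_a$. So $(*)$ gives $Af_{\e_c+\eta}=0$ whenever $\e_c+\eta\in\Phi$.

If $z_c\le z_a$, then $B=[e_{\e_a-\e_c},A]$ has negative degree and
$Bf_\a\sim f_{\e_a+\e_c}$. This contradicts $(*)$. If $z_c>z_a$, then
$B=[e_{\e_c-\e_a},A]$ has the inadmissible weight $\e_c+\eta-2\e_a$, and
$Bf_{\e_c+\eta}\sim f_{2\e_a}$. This violates (i) with $\b=2\e_c$.

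\smallskip
\emph{Type $F_4$.} For the moment let $A$ have any inadmissible weight. Using
the Weyl group, choose orthonormal coordinates in which the roots have their
usual form, $\a=\e_1$, and $0\le z_2\le z_3\le z_4$. Put $\b_b=\e_1+\e_b$. By
Lemma \ref{good}(F), $\b_2$ and $\b_3$ are good. So is $\b_4$, unless it is the
only root of the factor of largest degree. By (i) for $\c=\e_2,\e_3$, the root
$\a'$ is one of
$$\e_1,\quad \e_1-\e_4,\quad \e_2+\e_3,\quad
\tfrac12(\e_1+\e_2+\e_3\pm\e_4),\quad \b_2,\ \b_3,\ \b_4 .$$
For the first two, the weight $\a-\a'$ is admissible. The roots $\e_2+\e_3$ and
$\frac12(\e_1+\e_2+\e_3+\e_4)$ violate (ii) with $\c=\e_2$. Suppose
$\a'=\frac12(\e_1+\e_2+\e_3-\e_4)$. It is orthogonal to $\b_4$, so $\b_4$ is not
good. Then $z_1+z_4\ge z_2+z_3$, and $\a-\a'$ is again admissible.

Hence $\a'=\b_c$ for some $c$, and $z_c=z_2$ by (i). After renumbering we may
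take $c=2$, and then $z_1\le z_2$ by (iii). In particular:
\begin{quote}
$(**)$ if an element of $\fk$ of inadmissible weight does not kill a short root
vector of this factor, then its weight is a root and the image is a long root
vector.
\end{quote}
The root $\kappa=\frac12(-\e_1-\e_2+\e_3+\e_4)$ has degree $\ge0$, and
$\a+\kappa\in\Phi$ is short. The weight of $A$ is $-\e_2$, and $\a+\kappa+\e_2$
is short. So $Af_{\a+\kappa}=0$ by $(**)$. Then $B=[e_\kappa,A]$ satisfies
$Bf_{\a+\kappa}\sim f_{\b_2}$. Its weight $\kappa-\e_2$ is neither zero nor a
root, which contradicts $(**)$.

\smallskip
\emph{Type $G_2$.} Write $f_{pq}$ for $f_{p\a_1+q\a_2}$. If $1\notin I$, the
short root vectors lie in the irreducible $G_0$-module generated by $f_{01}$.
The elements of $\fk$ of negative degree form a $G_0$-module that kills
$f_{01}$, so they kill $f_\a$.

Otherwise both nodes are in $I$. Then $A$ kills $f_{01}$ and $f_{31}$ by Lemma
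\ref{long}, and $f_{10}$ by Lemma \ref{curvestab}(a). Consider
$$u(t)=\exp(te_1)f_{31}=f_{31}+c_1tf_{21}+c_2t^2f_{11}+c_3t^3f_{01},
\qquad c_j\ne0 .$$
We have $\fp f_{31}=\tspan\{f_{31},f_{21},f_{10}\}$. So Lemma \ref{long} puts
$Au(t)$ in the span of $u(t)$, $u'(t)$ and $f_{10}$. But
$Au(t)=c_1tAf_{21}+c_2t^2Af_{11}$ has no component along $f_{11}$, $f_{01}$ or
$f_{10}$. For $t\ne0$ this forces $Au(t)=0$. So $A$ kills $f_{21}$ and $f_{11}$
as well.
\end{proof}

\subsection{The flag variety of $C_2$}\label{c2sect}
Consider case \eqref{E} with $n=2$. A basis of $T$ is $f_1$, $f_2$,
$f_{\a_1+\a_2}$, $f_{\ta}$, of degrees $-1,-1,-2,-3$. Let $x,p,y,w$ be the dual
coordinates. By Lemma \ref{curvestab}(a), $\fk$ preserves the lines $\bC f_1$
and $\bC f_2$. So the only entry of $\bar B\in\fk$ that can have negative
degree is the coefficient $\varphi(B)$ of $f_{\ta}$ in $\bar Bf_{\a_1+\a_2}$.

\begin{lemma}\label{c2}
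Let $Y$ agree with this $X$ to order $k=a+2$. If $\o_-(\xi)\in\fg_{-1}$, then
$\varphi(\o_\fh(\xi))=0$.
\end{lemma}

\begin{proof}
Let $\psi\in V^*$ annihilate $V^{(k-1)}$. Its restriction to $X$ vanishes to
order $k$ at $o$, with leading term $[\psi]\in S^kT^*$. These terms form the
annihilator $\mathbf F$ of $\ker F_k$. That kernel contains $f_1^af_2^2$ and
$f_1^{a+1}f_2$. Since $[f_2^2,f_1^{a+1}]v=0$, it also contains
$f_1^af_2f_{\a_1+\a_2}$. So the monomials
\begin{equation}\label{mon}
x^ap^2,\qquad x^{a+1}p,\qquad x^ayp
\end{equation}
do not occur in any element of $\mathbf F$.

The bundle $L_1$ has a section with leading term $x$. The bundle $L_2$ is
pulled back from $Q^3$, and the tangent hyperplane section has leading term
$wp-y^2$, after rescaling the basis. Taking a product, we fix $\psi$ with
$[\psi]=x^a(wp-y^2)$.

Let $B\in\fh$, and let $\mathbf v=\exp(\cdot)\,v$ be the standard lift of
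$X^\circ$ to $V$. Then $B\mathbf v=\zeta\mathbf v+\chi\mathbf v+\exp(\cdot)\s_B$,
where $\chi$ is a function and $\zeta$ is a vector field that vanishes at $o$
and has linear part $\bar B$. The form $\psi\circ B$ also annihilates
$V^{(k-1)}$. Applying $\psi$, we see that the part of $\psi(\s_B)$ of order $k$
is congruent to $-\bar B[\psi]$ modulo $\mathbf F$.

As a vector field, $\bar B$ is a combination of $x\partial_x$, $p\partial_p$ and
multiples of $y$ or $w$ by constant fields. The coefficient of $y\partial_w$ is
$\varphi(B)$. Hence the monomials \eqref{mon} have coefficients $0$, $0$,
$\varphi(B)$ in $\bar B[\psi]$.

Now let $s$ be as in Lemma \ref{frames}, and let $\Sigma$ be the part of
$\psi(s)$ of order $k+1$. By that lemma, for every $\xi$ the monomials
\eqref{mon} have coefficients $0$, $0$, $-\varphi(\o_\fh(\xi))$ in
$\partial_{\o_-(\xi)}\Sigma$. Looking at $\partial_y\Sigma$, we find that
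$\Sigma$ contains neither $x^ayp^2$ nor $x^{a+1}yp$. So $x^ayp$ occurs in
neither $\partial_p\Sigma$ nor $\partial_x\Sigma$.
\end{proof}

\section{Contraction to the homogeneous model}\label{contrsect}

Let $\delta_t$ act on $\fg_{-j}$ and on $V_{-j}$ by $t^j$. If $Y$ is the graph
of $s=\sum s_e$, with $s_e\in\cN$ of degree $e$, then $\delta_t^{-1}Y$ is the
graph of $\sum t^es_e$. We say that $Y$ \emph{contracts to $X$} if some
projective translate of $Y$ is, near $o$, such a graph with $s_e=0$ for all
$e\le0$.

\begin{proposition}\label{finish}
Suppose $\cS^k=\cA$. If $Y$ agrees with $X$ to order $k$ near $o$ and is the
graph of $\sum_{e\ge1}s_e$, then $Y$ lies in a projective translate of $X$.
\end{proposition}

\begin{proof}
Let $s_e$ be the first nonzero term, and fix $x\in\fg_-$. For small $t$, the
$k$-jets at $x$ of $\sum_j t^js_j$ form a holomorphic curve in the manifold
$E^k$. This includes $t=0$, where the jet is that of $X$. The leading term of
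the curve is tangent to $E^k$. A tangent vector to this orbit that does not move
$x$ is the $k$-jet at $x$ of some $\s_A$. Hence $s_e\in\cS^k=\cA$.

Write $s_e=\s_B$ with $B$ of degree $e$. Then $\exp(-B)Y$ is a graph whose terms
all have degree greater than $e$. The degrees in $\cA$ are bounded, so after
finitely many such steps $s=0$. Since $Y$ is connected, the result follows.
\end{proof}

\begin{proposition}\label{contract}
Let $Y$ agree with $X$ to order $k\ge\ell$. Assume either that $X$ is a CHSS, or
that $k\ge m+2$ and we are not in case \eqref{E} with $n\ge3$. Then $Y$
contracts to $X$ at a general point.
\end{proposition}

\begin{proof}
If $X$ is a CHSS, then $\fg_-=\fg_{-1}$ and the degrees in $V_N$ are at least
$-\ell$. Any $s=O(k+1)$ then has only terms of positive degree. We turn to the
second case. For $x\in\fg_-$, let $\xi_x$ be the vector field on $Y$ with
$\o_-(\xi_x)=x$.

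\smallskip
\emph{Step 1: the symbol of the tangent bundle.} The Maurer-Cartan equation,
applied to $v$, gives
$$\o_-([\xi_x,\xi_{x'}])=[x,x']+\overline{\o_\fh(\xi_x)}\,x'
-\overline{\o_\fh(\xi_{x'})}\,x .$$
Let $x\in\fg_{-i}$ and $x'\in\fg_{-j}$. The last two terms involve only degrees
greater than $-i-j$. This follows from Proposition \ref{filt}, or from
\S\ref{c2sect} and Lemma \ref{c2} in case \eqref{E}. So the bundles
$T^j=\o_-^{-1}(\fg_{-1}\op\dots\op\fg_{-j})$ satisfy $[T^i,T^j]\subset T^{i+j}$,
and $\o_-$ identifies the associated graded Lie algebra with $\fg_-$.

\smallskip
\emph{Step 2: the symbol of the embedding.} Put $\mathbf v(y)=g(y)v$. Let
$M^j\subset Y\times V$ be spanned by the derivatives
$\xi_1\cdots\xi_p\mathbf v$, where $\xi_b$ is a section of $T^{j_b}$ and
$\sum j_b\le j$. Near a general point $y_0$ these are subbundles. They exhaust
$V$, because $k\ge\ell$. By Step 1, the associated graded space $\gr M$ at $y_0$
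is a $\fg_-$-module. It has dimension $\dim V$ and is generated by the class
$\bar v$ of $\mathbf v(y_0)$. We claim that
\begin{equation}\label{rel}
(\Ad(h_0)f_i)^{\l_i+1}\,\bar v=0\qquad\text{for all } i\in I,\ h_0\in G_0 .
\end{equation}

Map $Y\times G_0$ to $GL(V)$ by $(y,h)\mapsto g(y)h$. The pulled-back
Maurer-Cartan form again takes values in $\fg_-\op\fh$, and its vertical values
fill $\fg_0$. We have $\fk f_i\subset\fg_{-1}$, by Proposition \ref{filt} or
\S\ref{c2sect}. So Lemma \ref{curvestab}(b) provides a linear map
$b:\fh\to\fg_0$ such that $A-b(A)$ preserves $W_i$ for all $A\in\fh$.

Take a vector field on $Y\times G_0$ whose value under the Maurer-Cartan form is
$f_i+A$, with $A$ an $\fh$-valued function. Subtract the vertical field with
value $b(A)$. The value of the new field preserves $W_i$. Hence its integral
curve through $(y_0,h_0)$ projects to a curve $y(t)$ in $Y$ with
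$\mathbf v(y(t))\in g(y_0)h_0W_i$. This curve is tangent to $T^1$, and
$\o_-(y'(0))=\Ad(h_0)f_i$.

Extend $y'(t)$ to a section $\xi$ of $T^1$. As $\dim W_i=\l_i+1$, the vectors
$\mathbf v,\xi\mathbf v,\dots,\xi^{\l_i+1}\mathbf v$ are linearly dependent at
$y_0$. So $\xi^j\mathbf v(y_0)\in M^{j-1}$ for some $j\le\l_i+1$. This proves
\eqref{rel}.

The module $V$ is the quotient of $U(\fg)\ot_{U(\fp)}\bC v\simeq U(\fg_-)$ by
the submodule generated by the highest weight vectors $f_i^{\l_i+1}$, $i\in I$.
So the elements in \eqref{rel} generate the annihilator of $v$ in $U(\fg_-)$. We
obtain a surjection of graded $\fg_-$-modules $V\to\gr M$ with $v\mapsto\bar v$.
It is an isomorphism, because the dimensions are equal.

\smallskip
\emph{Step 3: the contraction.} Choose $\Psi\in GL(V)$ that maps $M^j_{y_0}$ to
$V_0\op\dots\op V_{-j}$ and induces the inverse of this isomorphism. Let $y(x)$
be the time one flow of $\xi_x$ from $y_0$. Then
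$$\mathbf v(y(x))=\sum_p\frac1{p!}(\xi_x^p\mathbf v)(y_0).$$
The part of weighted degree $j$ in $x$ lies in $M^j_{y_0}$. Its class in $\gr M$
is the corresponding part of $\exp(x)\bar v$. Hence
$$\delta_t^{-1}\Psi\,\mathbf v(y(\delta_tx))\longrightarrow\exp(x)v
\qquad(t\to0),$$
uniformly for bounded $x$. Thus $\Psi Y$ is a graph near $o$, and
$\sum t^es_e\to0$. This means that $s_e=0$ for $e\le0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{upper}.} Shrink $Y$ so that it agrees with
$X$ at every point. Then combine Propositions \ref{linear}(a), \ref{contract}
and \ref{finish}. \hfill\qed

\section{Varieties that agree with the model}\label{exsect}

We describe a germ of a submanifold by its space of linear forms, viewed as
functions in local coordinates. Let $\fm$ be the maximal ideal at the point. If
two such spaces have the same dimension and the same image modulo $\fm^{k+1}$,
then the two $k$-jets are projectively equivalent. Note also that a germ not
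contained in an algebraic variety of its own dimension lies in no translate of
$X$. We call such a germ transcendental.

\begin{proposition}\label{lower}
No $X$ is rigid at order $\ell-1$. The varieties in Theorem \ref{main}(a) are
not rigid at order $d+2$. Those in Theorem \ref{main}(b) are not rigid at order
$\ell$.
\end{proposition}

\begin{proof}
Let $\pi$ be an endomorphism of $V$ whose kernel is a line not contained in
$V^{(\ell-1)}$. At each point of $X$ near $o$, the map $\pi$ coincides with an
invertible map on the $(\ell-1)$-st osculating space. So the image of a
neighborhood of $o$ agrees with $X$ to order $\ell-1$. It lies in no translate
of $X$, because it lies in a hyperplane.

\smallskip
(a) The normal bundle of $v_d(\bP^1)$ is $\cO(d+2)^{d-1}$, and all its
$(d+2)$-jets are jets of global sections. So the orbit $E^{d+2}$ of this curve
is open. Choose a transcendental curve germ $\Gamma$ with the same $(d+2)$-jet
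at one point. Then $\Gamma$, respectively $\Seg(\Gamma\times X')$, agrees with
$X$ to order $d+2$.

\smallskip
(b)(i) Among the monomials of degree at most $d$ in $x_1,\dots,x_n$, replace
$x_1^d$ by $e^{x_1}$. At every point the resulting space maps onto
$\cO/\fm^{d+1}$. It defines a transcendental submanifold.

\smallskip
(b)(ii) For the quadric, take the graph of
$x_1^2+\dots+x_{n-1}^2+e^{x_n}$. For the Segre variety, which is treated in
\cite{LR1}, take the functions
$$1,\quad t,\quad x_1,\dots,x_n,\quad tx_1,\dots,tx_{n-1},\quad e^tx_n .$$
Center the coordinates at a point where $x_n=c$. Modulo $\fm^3$ and affine
functions, the last function becomes a multiple of $t(x_n+ct/2)$. In the
coordinate $x_n+ct/2$ this is the $2$-jet of the Segre variety. Both examples
are transcendental.

\smallskip
(b)(iii) and $(C_n,\w_2)$. Here $\ell=2$. We use the ``parabola''
$Y=\{[1:x:F_2(x,x)]\}$ mentioned in \cite{LR1}. It is homogeneous under
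translations and has the $2$-jet of $X$. It has a $\bC^*$-action that fixes a
point and acts on the tangent space by scalars. If $Y\subset gX$, some element
of the Cartan subalgebra would take the value one on every root in $\Phi$. This
is impossible, since two of these roots add up to a root.

\smallskip
(b)(iv), type $A_n$. For a bilinear form $q$ of rank at least two, let
$X_q\subset\bP^n\times\bP^n$ be its zero locus. Embed it by
$H^0(\cO(a,1))/q\,H^0(\cO(a-1,0))$, a space whose dimension does not depend on
$q$. If $q$ is nondegenerate, then $X_q=X$. At a general point of $X_q$ there
are coordinates $(1,x,z)$ and $(z',p,1)$, with $x,p\in\bC^{n-1}$, in which
$q=z'+z+q'(x,p)$ for a bilinear form $q'$.

Let $R_a$ be the polynomials of degree at most $a$ in $x,z$. The linear forms on
$X_q$ are $R_a\cdot\tspan\{1,\,p_j,\,z+q'(x,p)\}$. Now
$R_a\,q'(x,p)\subset\sum R_ap_j+\fm^{a+2}$. So the $(a+1)$-jet does not depend
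on $q$, and $a+1=\ell$. If $q$ has rank $n$, then $X_q$ is irreducible and
singular. So no open subset of it lies in a translate of $X$.

\smallskip
(b)(iv), type $C_n$, $a\ge1$. For a skew form $q$ on $\bC^{2n}$ of rank at least
four, let $X_q$ consist of the flags (line, plane) whose plane is isotropic. The
planes form a presymplectic Grassmannian, as in \cite{HL}. Embed $X_q$ by
$H^0(\cO(a,1))/q\,H^0(\cO(a,0))$, with sections taken on the variety of all such
flags in $\bC^{2n}$. The dimension is again independent of $q$, and $X_q=X$ for
nondegenerate $q$.

Near a general point of $X_q$, write the flag as
$\langle u\rangle\subset\langle u,u'\rangle$, where
$$u=(1,x,y,z_1,z_2),\qquad u'=(0,1,p,z_3,z_4),\qquad y,p\in\bC^{2n-4}.$$
In a suitable basis the equation of $X_q$ is $z_3=z_2-xz_4-q'(y,p)$, for a skew
form $q'$. Let $R_a$ be the polynomials of degree at most $a$ in $x,y,z_1,z_2$.
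The linear forms on $X_q$ are spanned by the products of $R_a$ with the
$2\times2$ minors of $(u,u')$.

The minors $y_ip_j-y_jp_i$ do not involve $q'$. Let $R'$ be the span of their
products with $R_a$. A minor depends on $q'$ only through a term $q'(y,p)$ or
$b\,q'(y,p)$, where $b$ is one of $x,y_j,z_2$. The product of such a term with
$R_a$ lies in $R'+\fm^{a+3}$. So the $(a+2)$-jet does not depend on $q$, and
$a+2=\ell$.

As $n\ge3$, we may take $q$ of rank $2n-2$. The isotropic planes then form an
irreducible hyperplane section of $G(2,2n)$, singular at $\ker q$. The variety
$X_q$ is a $\bP^1$-bundle over it, so it too is irreducible and singular.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{endsect}

Proposition \ref{lower} gives all the lower bounds.

For the upper bounds, consider the exceptions first. In case (a), Theorem
\ref{upper} applies with $k=d+3$. In cases (b)(ii)--(iv) it applies with
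$k=\ell+1$. In case (b)(i), Propositions \ref{linear}(b), \ref{contract} and
\ref{finish} apply with $k=d+1$.

Now let $X$ not be on the list. Each factor $v_d(\bP^1)$ with $d\ge2$ then
satisfies $d+3\le\ell$. So if $\ell\ge m+2$, Theorem \ref{upper} applies with
$k=\ell$.

Suppose finally that $\ell=\sum\l_i\ell_i\le m+1$. Then either $\l=\w_i$ with
$\ell_i=2$, or $\l=a\w_i$ or $a\w_i+\w_j$ with $\ell_i=\ell_j=1$. By (L1) and
(L2), the varieties of this kind that are not on the list are of two types.
\begin{itemize}
\item The varieties $\Seg(v_a(\bP^n)\times\bP^p)$ with $a,n\ge2$ and $p\ge1$.
They are rigid at order $\ell=a+1$, by Propositions \ref{linear}(b),
\ref{contract} and \ref{finish}.
\item The varieties $\Seg(\bP^n\times\bP^p)$ with $n,p\ge2$, the Grassmannians
$G(2,n)$ with $n\ge5$, the spinor variety $D_5/P_5$ and the Cayley plane. They
are rigid at order $\ell=2$, by Landsberg's theorems \cite{L1,L2} (see also
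\cite[Theorems 1 and 2]{HY}).
\end{itemize}
This completes the proof. \hfill\qed

\end{document}
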